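\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Regions, Unexpected Curves and Dirac's Problem]{Regions of Real Line Arrangements, Unexpected Curves and Dirac's Problem for Spread Point Sets}
\author{Claude}
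\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a sequence of point sets in the real projective plane spread if close pairs contribute negligibly to the normalized Riesz $1$-energy. Sets of $n$ points at mutual distances at least $c/\sqrt n$ are examples. We prove that the line arrangement dual to a spread set of $n$ points has at least $(1/4-o(1))n^2$ regions. Equivalently, its derivation bundle satisfies Bogomolov's inequality up to $o(n^2)$, with no stability assumption. The constant $1/4$ cannot be raised to $0.2513$.

For spread sets this gives the asymptotic form of de Zeeuw's incidence conjecture, raises the constant in the weak Dirac problem from $1/3$ to $3/8$, and lowers Trok's bound of $3d-3$ points for an unexpected curve of degree $d$ to $(8/3+o(1))d$. The proof shows that a local limit of counterexamples would be defined over a number field and built from arithmetic progressions. A determinant of logarithmic derivations then rules such a limit out.
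\end{abstract}

\maketitle

\section{Introduction}

Many questions about a finite set $Z\subseteq\PP^2$ come down to how much collinearity it can carry. Let $n=|Z|$, let $m_\ell=|\ell\cap Z|$ for each line $\ell$ spanned by $Z$, and let $L_P(Z)$ be the set of spanned lines through $P$. Put
\[
V(Z)=\sum_\ell 1,\qquad I(Z)=\sum_\ell m_\ell=\sum_{P\in Z}|L_P(Z)|,\qquad F(Z)=\sum_\ell(m_\ell-1).
\]
If $\cA_Z$ is the dual line arrangement, then $F(Z)-n+1$ is the second Chern class of the bundle defined by the module of derivations $D_0(\cA_Z)$. If $Z$ is real, then $F(Z)+1$ is the number of regions of $\cA_Z$.

Cook, Harbourne, Migliore and Nagel \cite{CHMN} showed that unexpected curves through $Z$ are governed by the splitting type of this bundle. Trok \cite{Trok} showed that over $\C$ they come from global derivations, and deduced that an unexpected curve of degree $d$ forces $|Z|\le 3d-3$. His argument ties unexpected curves, and also Terao's conjecture, to the conjecture of Dirac \cite{Dirac} that a noncollinear real set has a point with $|L_P(Z)|\ge n/2-O(1)$. It rests on Han's bound $n/3+1$ \cite{Han}. That bound comes from Langer's inequality $I(Z)\ge n(n+3)/3$, valid when at most $2n/3$ points are collinear \cite{Langer}.

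These bounds are sharp over $\C$, so one wants to know what is gained when $Z$ is real. De Zeeuw \cite{dZ} conjectured that $I(Z)\ge 3n^2/8$ for real sets with at most $n/2$ collinear points. By Melchior's inequality \cite{Mel} this would follow from $F(Z)\ge n^2/4$. Up to lower order terms, the latter is Bogomolov's inequality for the derivation bundle. That inequality requires semistability, which fails whenever $Z$ has an unexpected curve, and the Fermat configurations have $F\sim 2n^2/9$. We prove it asymptotically for real sets that are more than one-dimensional in the following sense.

\begin{defn}\label{def:spread}
A sequence of sets $Z_n\subseteq\PP^2_\R$ with $|Z_n|=n\to\infty$ is \emph{spread} if, in the angular metric,
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \frac1{n^2}\sum_{\substack{P,Q\in Z_n\\ 0<\dist(P,Q)<\delta}}\frac1{\dist(P,Q)}=0 .
\]
\end{defn}

This holds if all distances are at least $c/\sqrt n$. More generally it holds if the normalized Riesz $s$-energy is bounded for some $s>1$, as for the $s$-adaptable sets of \cite{IRU}. It passes to subsets of positive proportion. No assumption is made on the field generated by the coordinates.

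\begin{theorem}\label{thm:main}
If $(Z_n)$ is spread, then $F(Z_n)\ge(1/4-o(1))n^2$.
\end{theorem}

The rational points of bounded height are spread and have $F/n^2\to0.25120\ldots$ (Example~\ref{ex:ball}). So the constant is within half of one percent of the truth.

\begin{theorem}\label{thm:cons}
Let $(Z_n)$ be spread.
\begin{enumerate}[(a)]
\item $I(Z_n)\ge(3/8-o(1))n^2$ and $V(Z_n)\ge(1/8-o(1))n^2$.
\item Some $P\in Z_n$ has $|L_P(Z_n)|\ge(3/8-o(1))n$.
\item If $Z_n$ admits an unexpected curve of degree $d$, then $n\le(8/3+o(1))d$.
\item If $\cA_{Z_n}$ is free with exponents $(1,d_1,d_2)$, then $d_1$ and $d_2$ are both $(1/2+o(1))n$.
\end{enumerate}
\end{theorem}

The earlier constants are $1/3$ and $1/9$ in (a) \cite{Langer,dZ}, $1/3$ in (b) \cite{Han}, and $3$ in (c) \cite{Trok}. We do not prove de Zeeuw's conjecture for all real sets. Sets concentrated on a fixed curve are not spread, and the local inequality behind Theorem~\ref{thm:main} is false without some hypothesis (Example~\ref{ex:periodic}).

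Three earlier ideas enter the proof. Sarkar \cite{Sarkar}, in proving the big-line-big-clique conjecture, passes to a local limit and shows that an infinitesimal motion is projective by examining its velocities along lines. Section~\ref{sec:rigid} follows this strategy in the dual plane. In place of his induction on visible cliques we use a sharp inequality. It is a local version of the three-dimensional case of an inequality of de Borbon and Panov \cite{dBP}, and its proof uses a normalization like that of Forster \cite{Forster}. Finally, results of Yoshinaga \cite{Yosh} and Abe \cite{Abe} bound $F$ from below when some line meets the arrangement in few points. Section~\ref{sec:det} proves an analytic version of this bound, with a determinant in the spirit of \cite{WY}.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:limit} turns a sequence of counterexamples into a translation invariant random arrangement in which every line has few vertices. Section~\ref{sec:lift} proves the inequality just mentioned, and Section~\ref{sec:rigid} deduces that the arrangement is defined over a number field. Section~\ref{sec:arith} finds a line meeting it in very few points. Section~\ref{sec:det} derives a contradiction from this line. Section~\ref{sec:apps} contains the applications and two examples.

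\section{Notation and Conventions}\label{sec:notation}

In Sections~\ref{sec:notation}--\ref{sec:det} we work in the plane of the arrangement, and $P,Q,R$ denote lines. A line is written $y=ax+b$, or $\{t: u\cdot t=p\}$ with $u=(\cos\theta,\sin\theta)$ and $0\le\theta<\pi$. A \emph{vertex} of multiplicity $m\ge2$ is a point on exactly $m$ lines. It carries $\binom m2$ \emph{crossings}. A \emph{pencil} is a set of lines through one point, possibly at infinity. We write $D(t,r)$ for a disc and $D_r=D(0,r)$. For measures on angles, put
\[
B(\mu,\mu')=\iint|\sin(\theta-\theta')|\,d\mu\,d\mu',\qquad w_\mu(\theta)=\int|\sin(\theta-\theta')|\,d\mu(\theta').
\]
Since $|\sin\vartheta|=\frac2\pi\sum_k(1-4k^2)^{-1}e^{2ik\vartheta}$ has only one positive coefficient, positive measures satisfy Minkowski's inequality $B(\mu,\mu')^2\ge B(\mu,\mu)B(\mu',\mu')$.

\begin{defn}
A \emph{line process} is a random locally finite set $\cL$ of lines in $\R^2$ with translation invariant law, such that the slopes lie in a bounded interval, \emph{no two lines are parallel}, and the number of lines meeting a disc has finite second moment. Let $\sF(\cL)$ and $\sC(\cL)$ be the means per unit area of $\sum(m-1)$ and $\sum\binom m2$, summed over vertices. We call $\cL$ \emph{even} if almost surely there is a $C$ such that, for all large $T$, every disc of radius $T^{9/10}$ centered in $D_T$ meets at most $CT^{9/10}$ lines.
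\end{defn}

By Birkhoff's theorem, applied along a line under the Palm measure, each $P\in\cL$ has a density $L(P)$ of vertices and a density $w(P)>0$ of lines crossing it, both per unit length.

To study a fixed sample at large scales we use an ultrapower. Let $T$ be an infinite integer, and shrink the plane by the factor $T$. Give each line at finite distance from the origin mass $1/T$, and each vertex or crossing mass $1/T^2$. We say that we work \emph{at scale $T$}. Then ``measurable'', ``null'' and ``almost every'' refer to the resulting $\sigma$-finite Loeb measures, and $o(\cdot)$ and $O(\cdot)$ denote infinitesimal and finite ratios.

\begin{lemma}\label{lem:ergodic}
Let $\cL$ be a nonempty ergodic line process. There is a finite nonzero measure $\mu$ on angles, without atoms, such that almost every sample has the following properties at every infinite scale.
\begin{enumerate}[(a)]
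\item The standard parts of the lines are distributed as $dp\,\mu(d\theta)$.
\item Almost every pair of lines meets at a finite point, at a noninfinitesimal angle, in a vertex of finite multiplicity.
\item For almost every line $P$, the vertices and the crossings on $P$, each counted with mass $1/T$, are distributed as $L(P)$ and $w(P)$ times length.
\end{enumerate}
\end{lemma}

\begin{proof}
The ergodic theorem for vertical translations gives (a) with a random measure $\mu$. This measure is invariant under all translations, hence constant. An atom of $\mu$ would produce parallel lines. Part (b) follows from (a) and from the ergodic theorem applied to the crossings at vertices of large multiplicity.

For (c), fix $\varepsilon>0$. Call a point of $P$ bad if, on some segment of $P$ that starts there and has length at least $r_0$, one of the two averages differs from its limit by more than $\varepsilon$. For large $r_0$ the bad points have mean length less than $\varepsilon$ per unit area. Hence only $O(\varepsilon AT)$ of the lines meeting $D_{AT}$ are bad throughout $D_{2AT}$. Let $\varepsilon\to0$ for each fixed $A$.
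\end{proof}

A measurable set $Y$ of lines is distributed as $y(p,\theta)\,dp\,\mu(d\theta)$ with $0\le y\le1$. Put $\mu^Y_t=y(u\cdot t,\theta)\,\mu(d\theta)$. By a change of variables, the intersection points of the pairs in $Y\times Y'$ are distributed as $B(\mu^Y_t,\mu^{Y'}_t)\,dt$.

\section{From Point Sets to Line Processes}\label{sec:limit}

\begin{prop}\label{prop:limit}
If Theorem~\ref{thm:main} fails, then some even line process has $\sF<\sC/2$.
\end{prop}

\begin{proof}
Pass to a subsequence along which $F(Z_n)/n^2$ has a limit less than $1/4$ and the uniform measures on $Z_n$ converge to $\nu$. Then $\nu$ has finite $1$-energy, so it gives every line mass zero. After discarding a small proportion of the points, we may assume that all points $(a,b)$ lie in a bounded part of an affine chart. Their dual lines are $y=ax+b$.

Fix a large $A$, and let $\Omega=[-A,A]\times[-A',A']$, where $A'$ is so large that $|ax+b|<A'-1$ for $|x|\le A$. For $t=(x,y)\in\Omega$, let $N_r(t)$ count the lines with $|ax+b-y|\le r/n$. Expanding the square gives
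\[
\int_\Omega\Big(\frac{N_r}{2r}\Big)^2=\frac Ar+\frac1{n^2}\sum_{q\ne q'\in Z_n}k_{r/n}(q-q'),\qquad
k_\eta(a,b)=\frac1{4\eta^2}\int_{-A}^A(2\eta-|ax+b|)_+\,dx .
\]
We have $k_\eta(q)\le C_A/|q|$. As $\eta\to0$, $k_\eta$ tends to $k=|a|^{-1}\mathbf 1_{|b|<A|a|}$, locally uniformly off two lines. Since $(Z_n)$ is spread, the normalized sum tends to $\iint k\,d\nu\,d\nu$.

The functions $N_r/2r$ converge weakly to the measure $dx\otimes(ax+b)_*\nu$. The same expansion, with $\nu$ in place of $Z_n$, shows that this measure has a density $f$ with $\int f^2=\iint k\,d\nu\,d\nu$. Therefore
\begin{equation}\label{eq:var}
\lim_{n\to\infty}\int_\Omega\Big(\frac{N_r}{2r}-f\Big)^2=\frac Ar .
\end{equation}

Choose $t$ uniformly in $\Omega$ and magnify the arrangement by $n$ about $t$. Along a subsequence the result converges in law, jointly with $f(t)$, to a translation invariant limit $\cL$. Two lines that are counted by $N_r$ and whose slopes differ by less than $\delta$ come from points at distance $O_A(\delta)+o(1)$. By Definition~\ref{def:spread}, the mean number of such pairs is asymptotically small for small $\delta$. So the limit lines are distinct and no two are parallel.

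By \eqref{eq:var}, the limit satisfies $\EE(N_r-2rf)^2=O(r)$. Hence it has finite second moments, and $N_r>2r(f+1)$ has probability $O(1/r)$. Now $D_T$ is covered by $O(T^{1/5})$ discs of radius $T^{9/10}$. So the Borel--Cantelli lemma, along powers of two, shows that $\cL$ is even.

A small perturbation of a vertex cannot decrease $\sum(m-1)$. Thus Fatou's lemma gives $|\Omega|\,\sF(\cL)\le\lim F(Z_n)/n^2$. Next, the number of crossings in $[0,r]^2$, divided by $r^2$, is at most a constant times $f^2+(N_{Cr}/2Cr-f)^2$. The first term has a fixed integrable law, and the second has mean $O(1/r)$. So at most $O(1/r)$ crossings per unit area are lost in the limit. Letting $r\to\infty$ gives
\[
|\Omega|\,\sC(\cL)\ge\tfrac12(\nu\otimes\nu)\{|b-b'|<A|a-a'|\}.
\]
The right side tends to $1/2$ as $A\to\infty$.
\end{proof}

\begin{lemma}\label{lem:prune}
If some even line process has $\sF<\sC/2$, then there are $\kappa<1/2$ and a nonempty ergodic even line process such that
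\begin{equation}\label{eq:core}
\sF<\kappa\,\sC,\qquad\text{and almost surely } L(P)\le\kappa\, w(P)\text{ for every line }P .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\kappa<1/2$ with $\sF(\cL)<\kappa\,\sC(\cL)$. Consider the translation invariant laws of pairs $(\cL,\cL')$ with $\cL'\subseteq\cL$, where $\cL$ has its given law. They form a weakly compact set. The function $\sF(\cL')-\kappa\,\sC(\cL')$ is continuous on this set, because the law of $\cL$ is fixed and only the marks indicating $\cL'$ vary. Take a minimizer. Its value is negative.

Delete each line of $\cL'$ with $L(P)>\kappa w(P)$ independently with probability $\varepsilon$. To first order in $\varepsilon$, the value drops by $\varepsilon$ times the mean per unit area of the integral of $(L-\kappa w)_+$ along the lines. So there are no such lines. Finally, take an ergodic component of $\cL'$ with negative value.
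\end{proof}

\emph{Through the end of Section~\ref{sec:det}, $\cL$ is a typical sample of a process as in Lemma~\ref{lem:prune}.} We will reach a contradiction.

\section{An Obstruction to Lifting}\label{sec:lift}

A \emph{mark} is a pair $(\theta,z)$ with $z\in\R$. It represents the vector $(u,z)\in\R^3$. The next lemma says that, under \eqref{eq:core}, the normals of the lines have no nontrivial lift to $\R^3$ that is planar at every vertex.

\begin{lemma}\label{lem:lift}
Let $\nu$ be a finite nonzero measure on marks whose angular marginal has no atoms, and let $\kappa<1/2$. Suppose there is a measure on finite sets of at least two marks, with distinct angles, such that
\begin{enumerate}[(i)]
\item the vectors of almost every set span a plane;
\item the ordered pairs of distinct marks in these sets have intensity $|\sin(\theta-\theta')|\,\nu\otimes\nu$;
\item the single marks have intensity at most $\kappa\, w_\nu\,\nu$.
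\end{enumerate}
Then there is a $\lambda\in\R^2$ with $z=\lambda\cdot u$ almost everywhere.
\end{lemma}

\begin{proof}
For $g\in\mathrm{SL}_2(\R)$, the hypotheses are preserved if we replace $(u,z)$ by $\pm(gu,z)/|gu|$ and multiply $\nu$ by $|gu|$. Choose $g$ to minimize the total mass, and then scale the mass to $1$. This gives $\int e^{2i\theta}d\nu=0$. Hence $w_\nu\ge\int\sin^2(\theta-\theta')\,d\nu(\theta')=1/2$.

Suppose first that for some $\lambda$ the restriction $\nu_1$ of $\nu$ to $\{z\ne\lambda\cdot u\}$ has mass $m\le1/4$. By (i), a set containing such a mark contains at most one mark with $z=\lambda\cdot u$. So $B(\nu_1,\nu-\nu_1)\le\kappa B(\nu_1,\nu)$, and
\[
(1-\kappa)\,m/2\le(1-\kappa)B(\nu_1,\nu)\le B(\nu_1,\nu_1)\le m^2\le m/4 .
\]
Thus $m=0$, as required.

Now suppose that $\nu\{z\ne\lambda\cdot u\}>1/4$ for every $\lambda$. For $\tau>0$ and $\lambda\in\R^2$ put
\[
\Psi(\tau,\lambda)=\int\log\frac{1+(\tau z-\lambda\cdot u)^2}{1+z^2}\,d\nu-\frac12\log\tau .
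\]
Take a sequence that leaves every compact set, with $(\tau,\lambda)/|(\tau,\lambda)|\to(\tau_0,\lambda_0)$. Put $h_1=\log^+|(\tau,\lambda)|$, $h_2=\log^+(1/\tau)$ and $m=\nu\{\tau_0z\ne\lambda_0\cdot u\}>1/4$. The integrand is at least $-O(1+h_1+h_2)$, so Fatou's lemma gives
\[
\Psi\ge(2m-\tfrac12)h_1+\tfrac12h_2-o(h_1+h_2)\longrightarrow\infty .
\]
Hence $\Psi$ has a minimum. At the minimum write $\tau z-\lambda\cdot u=s/c$, with $s^2+c^2=1$ and $c>0$. The critical point equations are
\[
\int s^2\,d\nu=\tfrac14,\qquad\int cs\,u\,d\nu=0 .
\]

The unit vectors $e=(cu,s)$ are still coplanar in almost every set. Any $m$ coplanar unit vectors satisfy $\sum_{i,j}(e_i\cdot e_j)^2\ge m^2/2$, and so $\sum_{i\ne j}(e_i\cdot e_j)^2\ge\frac12m(m-1)-\frac12m$. Writing $\vartheta=\theta-\theta'$, we get from (ii) and (iii) that
\begin{equation}\label{eq:lower}
\iint|\sin\vartheta|\,(e\cdot e')^2\,d\nu\,d\nu\ge\frac{1-\kappa}2B(\nu,\nu)>\frac14B(\nu,\nu).
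\end{equation}

We now prove the opposite inequality. Expand
\[
(e\cdot e')^2=c^2c'^2\cos^2\vartheta+2cs\,c's'\cos\vartheta+s^2s'^2 .
\]
The only positive Fourier coefficients of $|\sin\vartheta|\cos\vartheta$ are those of $e^{\pm i\vartheta}$. Since $\int cs\,u\,d\nu=0$, the middle term contributes at most $0$ to the left side of \eqref{eq:lower}.

Apart from the factor $2/\pi$, the coefficients of $e^{2ik\vartheta}$ in $|\sin\vartheta|$ and in $|\sin\vartheta|\cos^2\vartheta$ are
\[
a_k=\frac1{1-4k^2}\qquad\text{and}\qquad b_k=\frac{a_{k-1}+2a_k+a_{k+1}}4 .
\]
Thus $b_0=1/3$ and $b_{\pm1}=1/15$, and by concavity $b_k\le a_k<0$ for $|k|\ge2$. Let $\sigma_k=\int s^2e^{2ik\theta}d\nu$ and $\gamma_k=\int c^2e^{2ik\theta}d\nu$. Then $\frac14B(\nu,\nu)$ minus the left side of \eqref{eq:lower} is at least
\[
\frac2\pi\sum_k\Big(\frac{a_k}4|\sigma_k+\gamma_k|^2-a_k|\sigma_k|^2-b_k|\gamma_k|^2\Big).
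\]
The term $k=0$ is $\frac14-\frac1{16}-\frac13\cdot\frac9{16}=0$. For $k=\pm1$ we have $\sigma_k=-\gamma_k$, and the term is $(\frac13-\frac1{15})|\gamma_k|^2$. For $|k|\ge2$ it is at least $|a_k|\big(|\sigma_k|^2+|\gamma_k|^2-\frac14|\sigma_k+\gamma_k|^2\big)\ge0$. This contradicts \eqref{eq:lower}.
\end{proof}

\section{Rigidity and the Field of Definition}\label{sec:rigid}

At an infinite scale, call a measurable set $Y$ of lines \emph{isolated} in a region if almost no vertex of the region lies both on a line of $Y$ and on two lines outside $Y$.

\begin{lemma}\label{lem:isolated}
There is an $\eta>0$, depending only on $\mu$, with the following properties.
\begin{enumerate}[(a)]
\item If $Y$ is isolated in the unit disc and contains a proportion at most $2\eta$ of the lines meeting it, then it contains almost none of them.
\item If $Y$ and its complement $X$ are both isolated in the whole plane, then one of them is null.
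\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the complement of an isolated set $Y$. Up to a null set, the lines of $X$ cross a line of $Y$ at distinct vertices. So \eqref{eq:core} and Lemma~\ref{lem:ergodic}(c) give, for almost every $t$ in the region,
\begin{equation}\label{eq:iso}
B(\mu^Y_t,\mu^X_t)\le\kappa\, B(\mu^Y_t,\mu).
\end{equation}

(a) Choose $c>0$ with $w_\mu\ge2c$. By \eqref{eq:iso}, $c|\mu^Y_t|\le B(\mu^Y_t,\mu^Y_t)\le|\mu^Y_t|^2$. So the mass $|\mu^Y_t|$ is $0$ or at least $c$. Let $Y'\subseteq Y$ consist of the lines whose chord in the disc has length at least $\delta$. For small $\delta$, the shorter chords through any point have their angles in an arc of $\mu$-mass less than $c/2$. As $\mu$ has no atoms, it follows that $B(\mu^{Y'}_t,\mu^{Y'}_t)\ge c'|\mu^Y_t|$, where $c'>0$ depends only on $\mu$. If $m$ is the measure of $Y'$, integration over the disc gives
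\[
m^2\ge c'\int|\mu^Y_t|\,dt\ge c'\delta\, m .
\]
For small $\eta$ this forces $m=0$, and then the integral vanishes.

(b) Put $\kappa'=\kappa/(1-\kappa)<1$. By \eqref{eq:iso} and its analogue for $X$, the number $B(\mu^X_t,\mu^Y_t)$ is at most $\kappa'B(\mu^Y_t,\mu^Y_t)$ and at most $\kappa'B(\mu^X_t,\mu^X_t)$. By Minkowski's inequality it vanishes. So $X\times Y$ is null.
\end{proof}

A derivation $\partial$ of the field $\R$ assigns to the line $P\colon y=ax+b$ the affine function $h_P(x)=(\partial a)x+\partial b$. At every vertex $(x,y)$ there is a vector $\xi$, namely $(\partial x,\partial y)$, such that
\begin{equation}\label{eq:motion}
h_P(x)=\xi_2-a\xi_1\qquad\text{for all lines $P$ through the vertex.}
\end{equation}
An infinitesimal projective transformation $U$ gives affine functions $h^U_P=(U_2-aU_1)|_P$ with the same property.

\begin{prop}\label{prop:rigid}
For every large integer $T$ and every derivation $\partial$, there is a $U$ such that $h_P=h^U_P$ for a proportion at least $1-\eta$ of the lines meeting $D_T$.
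\end{prop}

\begin{proof}
Otherwise the statement fails for an infinite $T$ and an internal derivation. Work at scale $T$, and measure an affine function by its largest coefficient. Let $\delta$ be the least number such that, for some $U$, we have $\|h_P-h^U_P\|\le\delta$ on a proportion $1-\eta$ of the lines meeting the unit disc. This is the best value of hyperfinitely many linear programs, so it is attained, and hence positive. Replace $h_P$ by $(h_P-h^U_P)/\delta$. Property \eqref{eq:motion} persists.

Let $Y$ be the set of lines with $\|h_P\|$ infinite. If two lines outside $Y$ meet at a noninfinitesimal angle, then $\xi$ is finite at their vertex. But for $P\in Y$ the function $h_P$ is finite only infinitesimally near one point. By Lemma~\ref{lem:ergodic}, $Y$ is isolated in the disc. By Lemma~\ref{lem:isolated}(a), almost every line meeting the disc has $h_P$ finite.

At a point $t=(x,y)$ of the disc, give each line through $t$ the standard part of the mark $(\theta,h_P(x)/\sqrt{1+a^2})$. Disintegrate the marked lines and the marked vertices over $t$. For almost every $t$ the hypotheses of Lemma~\ref{lem:lift} hold: (i) is \eqref{eq:motion}, (ii) is the formula following Lemma~\ref{lem:ergodic}, and (iii) follows from \eqref{eq:core} and Lemma~\ref{lem:ergodic}(c). We obtain a measurable vector field $U$ on the disc with the following property. For almost every $P$, the function $U_2-aU_1$ equals the standard part of $h_P$ almost everywhere on the chord. In particular there are four slopes $a$ for which $U_2-aU_1$ is affine along almost every chord of slope $a$.

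This field is locally essentially bounded. Indeed, $|U|\le M$ outside a set of small area. An affine function that is bounded on half of a chord is bounded on all of it. So in each of the four directions $U_2-aU_1=O(M)$, except on a small set of chords. On any chord of length bounded below, most points lie on nonexceptional chords of two other directions, and there $U=O(M)$. Hence the bound holds on almost every chord of length bounded below, and local boundedness follows.

As distributions, $(\partial_x+a\partial_y)^2(U_2-aU_1)=0$ for four values of $a$. This expression is cubic in $a$, so
\[
\partial_x^2U_2=\partial_y^2U_1=0,\qquad\partial_x^2U_1=2\partial_x\partial_yU_2,\qquad\partial_y^2U_2=2\partial_x\partial_yU_1 .
\]
The solutions of this system are the infinitesimal projective transformations. Thus $h_P-h^U_P$ is infinitesimal for almost every line meeting the disc, contrary to the minimality of $\delta$.
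\end{proof}

\begin{prop}\label{prop:field}
In suitable real projective coordinates, all lines of $\cL$ are defined over one number field $K\subseteq\R$.
\end{prop}

\begin{proof}
Fix a large $T$. Consider the coordinates of each line meeting $D_T$ with respect to each projective frame formed by four such lines. Choose $\partial$ to be nonzero on all those coordinates that are transcendental. Projective invariants are killed by infinitesimal projective transformations. So Proposition~\ref{prop:rigid} gives a frame and a number field $K$ such that the set $X$ of $K$-rational lines contains a proportion $1-\eta$ of the lines meeting $D_T$.

A line outside $X$ contains at most one intersection point of two lines of $X$. At an infinite scale, the complement of any internal set with this property is isolated. By Lemma~\ref{lem:isolated}(a) there is therefore a $T_0$, independent of $X$, such that for $T'\ge T_0$ a proportion $1-2\eta$ in $D_{T'}$ implies a proportion $1-\eta$. If $T$ was chosen large enough, induction on $T'$ gives a proportion $1-\eta$ in every $D_{T'}$ with $T'\ge T$. By the same lemma this proportion tends to $1$.

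Finally, every line $P$ has a positive density of vertices of multiplicity at least $3$, since otherwise $L(P)=w(P)$. So $P$ contains two intersection points of lines of $X$, and $P\in X$.
\end{proof}

\section{Arithmetic Progressions of Lines}\label{sec:arith}

We represent lines by vectors in $K^3$ and points by linear forms. At a place $v$ of $K$, $\|\cdot\|_v$ is the maximum norm. Heights are multiplicative.

For $t\in\Z^2$ and an integer $\rho$, the \emph{cell} of radius $\rho$ at $t$ is the list of lines meeting $D(t,\rho)$, ordered by slope. Let $N(t)$ be its size. If the cell contains a frame, send the first one to the standard frame, and scale each resulting vector to have first nonzero coordinate $1$. The resulting list of vectors $c$ is the \emph{type} of the cell. The lines of the cell are then $g_tc$ for some $g_t\in\GL_3(K)$. Types do not change under translation of the sample, and by Proposition~\ref{prop:field} they range over a countable set.

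\begin{lemma}\label{lem:cells}
For every $\varepsilon>0$ there are a radius $\rho$, a set $\cR\subseteq\Z^2$ and a finite set $\Sigma$ of places such that $\sum_{t\in D_T\setminus\cR}N(t)^2\le\varepsilon\rho^2T^2$ for large $T$, and such that for $t\in\cR$:
\begin{enumerate}[(a)]
\item the type lies in a fixed finite list, and no pencil contains more than $\varepsilon N(t)$ lines of the cell;
\item $g_t\in K_v^\times\GL_3(\mathcal O_v)$ for all $v\notin\Sigma$;
\item the projective height of $g_t$ is at most $(2+|t|)^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon_1\le\varepsilon$ be small. Call a cell \emph{good} if it satisfies (a) with $\varepsilon_1$ in place of $\varepsilon$. As $\rho\to\infty$, $N(t)/\rho$ converges in $L^2$ to $2|\mu|$. Also, the measure $dp\,\mu(d\theta)$ vanishes on every pencil. So we can choose $\rho$ and the finite list so that a cell is good with probability at least $1-\varepsilon_1$, and so that
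\[
\beta(t)=\rho^{-2}N(t)^2\,(2\varepsilon_1+\mathbf 1_{\text{not good}})
\]
has mean $O(\varepsilon_1)$.

Let $\cR$ be the set of good $t$ such that, for every $r\ge\rho$:
\begin{itemize}
\item the average of $\beta$ over $D(t,r)$ is at most $\sqrt{\varepsilon_1}$;
\item the number of lines meeting $D(t,r)$ is within $1\%$ of $2|\mu|r$;
\item at least $99\%$ of the pairs of these lines cross in $D(t,Ar)$.
\end{itemize}
Here $A$ is a large constant depending only on $\mu$. By the maximal ergodic inequality and Lemma~\ref{lem:ergodic}(a), the event $t\notin\cR$ has small probability when $\varepsilon_1$ is small and $\rho$ is large. Since $N(t)^2/\rho^2$ is uniformly integrable, the ergodic theorem gives the required bound on $\sum N(t)^2$.

Fix a place $v$ and nonzero linear forms $\lambda,\lambda'$ on $K^3$. Put
\[
f(P)=\log\left|\frac{\lambda(P)}{\lambda'(P)}\right|_v,\qquad\gamma(t)=\log\frac{\|\lambda g_t\|_v}{\|\lambda'g_t\|_v}.
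\]
A linear form cannot be much smaller than its norm on three independent vectors from our finite list. So in a good cell $|f(P)-\gamma(t)|\le C_v$ for all lines outside two pencils. The constant $C_v$ does not depend on $\lambda$, $\lambda'$ or $t$. We may take $C_v=0$ at each finite place where all nonzero coordinates and $3\times3$ minors in the list are units, hence at all but finitely many places.

Call two lines \emph{close} if their values of $f$ are finite and differ by at most $2C_v$. The cell at $t$ contains at most $\rho^2\beta(t)$ pairs that are not close, and each crossing lies in at least $\rho^2$ of the discs $D(t,\rho)$. So for $t\in\cR$ and $r\ge\rho$, only $O(\sqrt{\varepsilon_1}\,r^2)$ pairs that cross in $D(t,Ar)$ fail to be close. If $\varepsilon_1$ is small, there is therefore a number $m(t,r)$ such that $|f-m(t,r)|\le2C_v$ on at least $90\%$ of the lines meeting $D(t,r)$.

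Comparing these majorities gives
\[
|m(t,\rho)-\gamma(t)|\le3C_v,\qquad|m(t,r)-m(t',2r)|\le4C_v\quad(t,t'\in\cR,\ |t-t'|\le r).
\]
Hence $|\gamma(t)-\gamma(t')|=O\big(C_v\log(2+|t-t'|)\big)$ on $\cR$, uniformly in $\lambda$ and $\lambda'$.

Fix $t'\in\cR$. If $C_v=0$, then the norms $\|\lambda g_t\|_v$ and $\|\lambda g_{t'}\|_v$ are proportional. This gives (b), as $g_{t'}$ is unimodular at almost all places. At the remaining places, $\|g_t\|_v\|g_t^{-1}\|_v\le(2+|t|)^{O(1)}$. Thus $\prod_v\|g_t\|_v^3/|\det g_t|_v$ is polynomially bounded, and the product formula gives (c).
\end{proof}

From now on we work at a fixed infinite scale $T$. Letting $\varepsilon\to0$ in Lemma~\ref{lem:cells} shows that almost every line has height $T^{O(1)}$.

\begin{lemma}\label{lem:gauge}
There is an internal choice of vectors $x_P$ representing the lines such that, at almost every vertex, any three of the vectors satisfy a linear relation with standard coefficients in $K^\times$.
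\end{lemma}

\begin{proof}
Start with any internal choice of vectors $\hat P$. For two lines $P,Q$, take the smallest cell that is centered at the lattice point nearest to $P\cap Q$ and contains $P$, $Q$ and a frame. Define $r(P,Q)$ by requiring that the pair $(\hat P,\,r(P,Q)\hat Q)$ be a scalar multiple of the pair $(gc_P,gc_Q)$.

Near almost every crossing, all cells of standard radius have standard type. So using another such cell containing $P$ and $Q$ changes $r(P,Q)$ only by a standard factor. Consider the numbers
\[
|r(P,Q)|_v\,\frac{\|\hat Q\|_v}{\|\hat P\|_v}=\frac{\|gc_Q\|_v}{\|gc_P\|_v}.
\]
By Lemma~\ref{lem:cells}(b), for almost every pair they equal $1$ at all places, standard or not, outside a standard finite set.

Now fix a standard place $v$. In a cell of $\cR$, the norm $\|gc\|_v$ is comparable to $\|g\|_v$ for all $c$ outside one pencil, as one sees from the largest row of $g$. By Lemma~\ref{lem:cells}(a), this excludes a set of crossings of measure $O(\varepsilon)$ in each bounded region. Letting $\varepsilon\to0$, we find that the displayed number is finite and noninfinitesimal for almost every pair.

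It follows that $r(P_0,P)\,r(P,Q)/r(P_0,Q)$ has finite height for almost every triple. By Northcott's theorem it is standard. Fix a typical $P_0$ and set $x_P=r(P_0,P)\hat P$. At almost every vertex, the vectors $x_P$ then agree with the vectors $gc_P$ up to one common scalar and standard factors. The relations among the $c_P$ are standard, and the lemma follows.
\end{proof}

We use the theorems of Balog--Szemer\'edi--Gowers and Freiman in the following combined form \cite[Chapters 2 and 5]{TV}. Suppose that three sets of size $O(T)$ in a torsion-free abelian group have at least $cT^2$ solutions of $x+x'+x''=0$. Then some proper generalized arithmetic progression of rank $O(1)$ and size $O(T)$ contains at least $c'T$ elements of the first set, where $c'>0$ depends only on the given constants.

\begin{prop}\label{prop:axis}
There is a line $\ell_0$, at finite distance from the origin at scale $T$, that meets the lines of $\cL$ in few points. Precisely, in each bounded region all lines outside an internal null set meet $\ell_0$ in a set of $o(T)$ points.
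\end{prop}

\begin{proof}
Vertices of multiplicity at least $3$ have positive measure, and $K$ is countable. So one fixed relation from Lemma~\ref{lem:gauge} holds for at least $cT^2$ triples of lines meeting the unit disc. Hence the vectors of a set of lines of positive measure lie in a translate of a proper progression
\[
G=\{k_1e_1+\dots+k_de_d: 0\le k_i<J_i\},\qquad|G|=O(T),
\]
with $d$ standard. After splitting it into finitely many translates, we may assume that all $J_i$ are infinite.

Call a set $\{P: x_P\in x+\alpha G\}$, with $\alpha\in K^\times$ standard, a \emph{piece}. Let $X$ be a countable union of pieces that contains every piece up to a null set. Suppose that a set of vertices of positive measure have multiplicity at least $3$ and lie on lines $P\in X$ and $Q\notin X$. We may assume that all these $P$ lie in one piece, and that $x_Q=\alpha x_P+\alpha'x_R$ for a third line $R$, with fixed $\alpha$ and $\alpha'$. For some $R$, the corresponding lines $Q$ have positive measure. They lie in a single piece, contrary to the choice of $X$. So $X$ and its complement are both isolated. By Lemma~\ref{lem:isolated}(b), $X$ contains almost every line.

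Lines whose vectors differ by a multiple of $e_i$ meet the line represented by $e_i$ in the same point. So each piece meets that line in at most $|G|/J_i=o(T)$ points. By overspill, each $e_i$ has the required intersection property.

It remains to find an $e_i$ at finite distance. In the real coordinates at scale $T$, write a vector as $(u,p)\in\R^2\times\R$, where $u$ is no longer normalized. Finite distance means $|p|=O(|u|)$. Let $M_u=\max_iJ_i|u(e_i)|$ and $M_p=\max_iJ_i|p(e_i)|$.

Suppose that $M_u=o(M_p)$. Since all $J_i$ are infinite, almost every element of a translate of $G$ has $M_u=o(|p|)$. For lines at finite distance this gives $M_u=o(|u|)$. But $u$ varies by only $O(M_u)$ on the translate, so almost all lines of a piece have the same standard direction. This is impossible, since $\mu$ has no atoms. Thus $M_p=O(M_u)$, and an $e_i$ that attains $M_u$ represents the required line $\ell_0$.
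\end{proof}

\section{A Determinant of Logarithmic Derivations}\label{sec:det}

At scale $T$, choose Euclidean coordinates $(z,w)$ in which $\ell_0$ is $z=0$. Fix a large standard $A$, and consider the lines
\[
w=w_j+a_jz,\qquad0\le w_j<2\pi,\quad|a_j|\le A\qquad(1\le j\le N).
\]
Here $N$ is comparable to $T$. By Lemma~\ref{lem:ergodic}(a), the standard parts of the $w_j$ are uniformly distributed and independent of those of the $a_j$. After deleting a null set of lines, we may assume that
\begin{itemize}
\item the $w_j$ take $h=o(N)$ distinct values $\zeta$, with multiplicities $m_\zeta$;
\item these values lie in $[1/N,2\pi-1/N]$;
\item every line has height at most $\exp(\log^2N)$.
\end{itemize}

The line $\ell_0$ passes through two vertices of these lines, so its height is $\exp(O(\log^2N))$. By Liouville's inequality, distinct values $\zeta$ differ by at least $\exp(-O(\log^2N))$. So do the slopes of two lines with the same $w_j$. Since $\cL$ is even, every interval of length $N^{-1/10}$ contains $O(N^{9/10})$ of the $w_j$. In particular $m_\zeta=O(N^{9/10})$.

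Put $r=\lfloor(N-h-2)/4\rfloor$. Let $E$ be the space of pairs $(f,g)$ of trigonometric polynomials in $w$ with frequencies in $[-r,r]$, with the Euclidean norm on coefficients. It has dimension $4r+2=N-o(N)$. Let $M(z)$ be the matrix of the map
\[
E\to\C^N,\qquad(f,g)\mapsto\big(f(w_j+a_jz)+a_jz\,g(w_j+a_jz)\big)_{j}.
\]
Its $j$th row is the condition that the derivation $f\partial_w-zg\,\partial_z$ be tangent to the $j$th line above $z$.

The rows with $w_j=\zeta$ record the values of
\[
\phi_\zeta(w)=f(w)+(w-\zeta)g(w)
\]
at the points $\zeta+a_jz$. Replace them by the successive divided differences of these values. This gives a matrix $\widetilde M(z)$ of entire functions. The rows of $\widetilde M(0)$ are the Taylor coefficients of $\phi_\zeta$ at $\zeta$ of orders less than $m_\zeta$.

\begin{lemma}\label{lem:singular}
The least singular value of $\widetilde M(0)$ is at least $e^{-o(N)}$.
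\end{lemma}

\begin{proof}
Call a quantity \emph{tiny} if its modulus is at most $e^{-cN}$ for some standard $c>0$.

We first claim that a trigonometric polynomial with frequencies in $[-2r,2r]$ has tiny coefficients if, at each $\zeta$, its Taylor coefficients of orders less than $m_\zeta-1$ are tiny. Write it as $e^{-2irw}q(e^{iw})$, and put
\[
\Pi(\xi)=\prod_\zeta(\xi-e^{i\zeta})^{m_\zeta-1}.
\]
Then $\deg q\le4r<\deg\Pi$. Suppose that $\xi$ is within $1/N$ of the unit circle, and at distance at least $\exp(-O(\log^2N))$ from the roots. Then $|\Pi(\xi)|=e^{o(N)}$. Indeed, the roots within $N^{-1/10}$ of $\xi$ contribute $O(N^{9/10}\log^2N)$ to $\log|\Pi(\xi)|$, while the others are equidistributed and have bounded density at that scale.

The change of variable $\xi=e^{iw}$ multiplies the bounds on the Taylor coefficients by at most $N^{O(m_\zeta)}=e^{o(N)}$. Apply Cauchy's formula on a circle of radius $\exp(-C\log^2N)$ about each root, with $q$ replaced by its Taylor polynomial. It shows that each principal part of $q/\Pi$ is tiny on $|\xi|=1+1/N$. Since $q/\Pi$ is the sum of its principal parts, $q$ is tiny on that circle. This proves the claim.

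Now suppose that $(f,g)$ has norm $1$ and that $\widetilde M(0)(f,g)$ is tiny. If $g$ were tiny, the claim would make $f$ tiny as well. So $\max_\R|g|=|g(w_0)|\ge e^{-o(N)}$ for some $w_0$. For every $\zeta$,
\[
W:=g^2+f'g-fg'=\phi_\zeta'\,g-\phi_\zeta\,g' .
\]
The claim applies to $W$, so $|W|\le e^{-cN}$ on $\R$ for some standard $c>0$.

Let $\delta>0$ be standard and small compared with $c$. On $|w-w_0|\le2e\delta$ we have $|g|\le e^{O(\delta N)}|g(w_0)|$ and $|W|\le e^{-cN+O(\delta N)}$. By Cartan's minimum modulus estimate \cite[Lecture 11]{Levin}, there is a circle about $w_0$, of radius between $\delta/2$ and $\delta$, on which $|g|\ge e^{-O(\delta N)}|g(w_0)|$. The implied constants here are absolute. On this circle $(f/g+w)'=W/g^2$ is tiny. So for some constant $c_0$ the entire function
\[
\psi(w)=f(w)+(w-c_0)g(w)
\]
is tiny on the circle, and hence inside it. Evaluating at $w_0$ gives $|c_0|\le e^{o(N)}$. Thus $|\psi|\le e^{O(N)}$ on every standard disc. By Hadamard's three circles theorem, $\psi$ is tiny on every standard disc. But $\psi(w_0+2\pi)-\psi(w_0)=2\pi g(w_0)$ is not tiny.
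\end{proof}

\begin{theorem}\label{thm:process}
Every even line process satisfies $\sF\ge\sC/2$.
\end{theorem}

\begin{proof}
If not, we are in the situation above. By Lemma~\ref{lem:singular} and the Cauchy--Binet formula, some maximal minor of $\widetilde M(0)$ has modulus at least $e^{-o(N^2)}$. By the maximum principle the same holds at some $z_1$ with $|z_1|=1/N$.

This minor of $\widetilde M(z_1)$ is a linear combination of the maximal minors of $M(z_1)$. By the separation of the slopes, its coefficients are at most $\exp\big(O(\sum m_\zeta^2\log^2N)\big)=e^{o(N^2)}$. So some maximal minor $\tau(z)$ of $M(z)$ satisfies
\[
|\tau(z_1)|\ge e^{-o(N^2)} .
\]

Let $S=\sum_{i<j}|a_i-a_j|$, which is comparable to $N^2$. Each term in the expansion of $\tau$ contains a factor $\exp(iz\sum k_ja_j)$, in which every frequency $k_j\in[-r,r]$ occurs twice. By the rearrangement inequality, $|\sum k_ja_j|\le S/4+O(N)$. Hence, for bounded $z$,
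\[
\log|\tau(z)|\le\tfrac14S\,|\operatorname{Im}z|+o(N^2).
\]
Let $n(x)$ count the zeros of $\tau$ in $|z-z_1|\le x$. For standard $\delta>0$, Jensen's formula gives
\begin{equation}\label{eq:jensen}
\int_0^\delta\frac{n(x)}x\,dx\le\frac{\delta S}{2\pi}+o(N^2).
\end{equation}

Now suppose that $m$ of the lines used in $\tau$ pass through $(z_0,w_0)$. Their rows are the values at $a=a_j$ of
\[
f(w_0+a(z-z_0))+az\,g(w_0+a(z-z_0)).
\]
For $k\ge1$ the coefficient of $a^k$ here is divisible by $(z-z_0)^{k-1}$. Taking divided differences in $a$ shows that this vertex contributes $\binom{m-1}2=\binom m2-(m-1)$ to the order of $\tau$ at $z_0$. Different vertices above $z_0$ use different rows, so their contributions add.

For small standard $x$, consider the box $|z|\le x$, $Ax\le w\le2\pi-Ax$. Our $N$ lines have $(1+O(Ax))\,xS/\pi$ crossings in it. For the whole of $\cL$, the ergodic theorem and \eqref{eq:core} show that $\sum\binom{m-1}2$ over the box exceeds $1-\kappa$ times the number of crossings there. Deleting lines lowers this sum by at most the number of crossings deleted. The lines with $|a|>A$ account for a proportion of the crossings that tends to $0$ as $A\to\infty$. The other lines that meet the box and are missing from $\tau$ form a null set.

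Fix $\kappa'$ with $\kappa<\kappa'<1/2$. Choose $A$ large and then $\delta$ small. We obtain $n(x)\ge(1-\kappa')\,xS/\pi$ for all standard $x$ with $0<x\le\delta$. So the left side of \eqref{eq:jensen} is at least $(1-\kappa')\,\delta S/\pi-o(N^2)$, a contradiction.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:process} and Proposition~\ref{prop:limit}.

\section{Applications to Unexpected Curves and Dirac's Problem}\label{sec:apps}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
For large $n$ the set $Z_n$ is not collinear, so Melchior's inequality gives $I\le3V-3$. Since $F=I-V$, we get $V\ge F/2$ and $I\ge3F/2$. This proves (a), and (b) follows by averaging. For (d), use $d_1+d_2=n-1$ and $d_1d_2=F-n+1$.

For (c), let $(a_1,a_2)$ be the splitting type of $D_0(\cA_{Z_n})$. By \cite{CHMN} we have $a_1<d<a_2$. By \cite[Section 6]{Trok}, the inequality $a_2-a_1\ge2$ gives a nonzero $\theta\in D_0(\cA_{Z_n})$ of degree $a_1<n/2$.

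Suppose that $\theta$ is a multiple of the Euler derivation modulo the equation of some line of the arrangement. Subtract that multiple, divide by the equation, and delete the line. After $k\le a_1$ such steps we have a set $Z'$ of $n-k$ points, and a derivation of degree $a_1-k$ that induces a nonzero twisted vector field on every line of $\cA_{Z'}$. On each line this field has $a_1-k+1$ zeros, and they include all the vertices. So $|L_P(Z')|\le d-k$ for every $P\in Z'$.

The sets $Z'$ are spread, since $|Z'|>n/2$. By (b), $d-k\ge(3/8-o(1))(n-k)$. Hence $d\ge(3/8-o(1))n$.
\end{proof}

We end with two examples that mark the limits of these results. Neither is used above.

\begin{example}\label{ex:ball}
Let $Z$ consist of the points given by primitive vectors $x\in\Z^3$ with $|x|\le H$. Counting by rank two sublattices shows that $O(r^2n^2)$ pairs are within distance $r$. So these sets are spread as $H\to\infty$.

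Among pairs of primitive vectors in the ball, those that form a basis of a primitive sublattice have density $\zeta(3)/\zeta(2)$. Such a pair $x,x'$ is consecutive in angular order in its plane exactly when $|x+x'|>H$. For uniform points of the ball this has probability $17/32$. It is a reduced basis exactly when $|x|\le|x'|\le|x'\pm x|$, which has probability $3/16$. Up to signs, the first kind of pair counts incidences and the second counts lines. Therefore
\[
\frac{F(Z)}{n^2}\longrightarrow\Big(\frac{17}{32}-\frac3{16}\Big)\frac{\zeta(3)}{\zeta(2)}=0.25120\ldots
\]
We do not know whether this is the best constant in Theorem~\ref{thm:main}.
\end{example}

\begin{example}\label{ex:periodic}
In the plane $t_1+t_2+t_3=0$, take all lines on which one of $2t_i$, $t_i-t_j$, $2t_i-t_j$ (with $i\ne j$) is an integer. One period of this arrangement contains $1$, $3$, $6$, $32$ and $24$ vertices of multiplicities $12$, $6$, $4$, $3$ and $2$ respectively. Thus $\sum(m-1)=132$ and $\sum\binom m2=267$, and a random translate has $\sF<\sC/2$.

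So Theorem~\ref{thm:process} fails if parallel lines are allowed. To extend Theorem~\ref{thm:main} to all real sets with at most $n/2$ collinear points, one would have to offset such periodic patches against the rest of the arrangement.
\end{example}

\end{document}
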